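\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rad}{\operatorname{rad}}
\def\1{{\bf 1}}
\def\pf{\noindent {\bf Proof: \,}}

\begin{document}

\title[Simplicity of conformally embedded affine VOAs]{Simplicity of affine vertex operator subalgebras in conformal embeddings}
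\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an affine vertex operator algebra which is conformally embedded in a simple vertex operator superalgebra is simple, provided that none of its shifted levels is a negative rational number. This solves the simplicity problem for conformal embeddings at all such levels, admissible or not. The condition on the levels cannot be removed. The result follows from a more general one: the Loewy length of an affine subalgebra of a simple vertex operator superalgebra is bounded by the size of the Jordan blocks of its Sugawara operator.
\end{abstract}
\maketitle

\section{Introduction}
A conformal embedding allows one to study a vertex operator superalgebra through an affine subalgebra, and the first thing one needs to know about this subalgebra is whether it is simple. In this paper, we prove that it inherits simplicity from the ambient algebra as soon as no shifted level is a negative rational number. No admissibility, finiteness or unitarity assumption is needed.

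Let $U$ be a simple vertex operator superalgebra, and let $\z\oplus\g_1\oplus\cdots\oplus\g_s$ be a reductive Lie algebra in its weight one subspace, with center $\z$. It generates a quotient $\widetilde V$ of
$$M_{\z}(1,0)\otimes V^{k_1}(\g_1)\otimes\cdots\otimes V^{k_s}(\g_s),$$
where the first factor is a Heisenberg algebra and the others are universal affine vertex operator algebras. The embedding $\widetilde V\subset U$ is conformal if the two conformal vectors agree (see Definition \ref{defconf}). The \emph{simplicity problem} asks whether $\widetilde V$ is then simple. It runs through the work of Adamovi\'c, Kac, M\"oseneder Frajria, Papi and Per\v{s}e on conformal embeddings \cite{AKMPP1}, \cite{AKMPP2}, \cite{AKMPP3}, \cite{AKMPP4}. The positive answers known to us are of three kinds.
\begin{itemize}
\item[(1)] If $U$ is unitary, or $C_2$-cofinite of strong CFT type, then $U$ is an integrable module (cf. \cite{DM}).
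\item[(2)] For many affine algebras and $W$-algebras $U$, a computation with fusion rules and conformal weights identifies $\widetilde V$ with a fixed point subalgebra of $U$ (\cite{AP}, \cite{AKMPP1}, \cite{AKMPP2}, \cite{AMP}). The numerical conditions are checked case by case.
\item[(3)] For $W$-algebras at admissible levels, one can compare the asymptotic behaviour of characters \cite{AEM}.
\end{itemize}

Simplicity of $\widetilde V$ is an input in the work of Adamovi\'c, Ai, Lin and Yang \cite{AALY} on semisimplicity of Kazhdan-Lusztig categories. Their idea is that, because the conformal vectors agree, an ordinary $U$-module is an \emph{ordinary} $\widetilde V$-module. Irreducibility of highest weight modules can then be decided by the representation theory of the affine Lie algebra. Our setting is similar, but we consider $U$ itself, before anything is known about $\widetilde V$. The highest weight module to be examined is the one generated by the vacuum vector, and the fact that $U$ is ordinary turns out to force its irreducibility.

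More precisely, let $\g$ be a simple Lie algebra, let $k+h^\vee\in\Q_{>0}$, and let $\varphi\colon V^k(\g)\to U$ be a homomorphism which sends $\g$ to the weight one subspace. We do not assume that $\varphi$ is conformal. Let $N$ be the nilpotent part of the Sugawara operator $L^{\g}(0)$ on $U$. Our main result is the inclusion
$$\varphi\big(\rad^r V^k(\g)\big)\subset N^rU\qquad (r\geq 1)$$
(see Theorem \ref{main}). Here $\rad^r$ denotes the radical filtration, so $\rad V^k(\g)$ is the maximal ideal. Thus a non-simple affine subalgebra always acts logarithmically on $U$. We deduce that \emph{in every conformal embedding with $k_i+h_i^\vee\notin\Q_{\leq 0}$ for all $i$, the subalgebra $\widetilde V$ is simple} (see Theorem \ref{conformal}). When $s=1$, every non-critical level is allowed.

It follows that every conformal embedding with admissible levels $k_i$ is completely reducible, and is a finite extension if $\z=0$ (see Corollary \ref{admissible}). The theorem also applies to simple affine $W$-algebras for arbitrary nilpotent elements (see Corollaries \ref{walg}, \ref{hook}). If one factor has a negative rational shifted level, another factor can fail to be simple (see Remark \ref{sharp}). For such embeddings our theorem gives a necessary condition for failure, and we do not decide each case.

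The proof uses translation functors, which change the level by tensoring with integrable modules. We show that they commute with the action of ideals. Simplicity of $U$ then implies that its vacuum block is a quotient of a sum of translates of one simple module. On these translates the Casimir operator satisfies the hard Lefschetz theorem.

Several ingredients come from elsewhere. The description of translation functors by bimodules is due to Fiebig \cite{F1}, \cite{F2}, following Soergel. We use the relative hard Lefschetz theorem \cite{BBD} (see \cite{EW} for an algebraic version and \cite{MMMTZ} for its use in $2$-representation theory) and Lusztig's bound on the $a$-function \cite{Lu}. Ideals of affine vertex algebras were studied with functors of this kind by Frenkel and Malikov \cite{FM}. The expectation that a non-vanishing null vector has a logarithmic partner goes back to Gurarie \cite{G}. Logarithmic projective modules for $\widehat{sl}_2$ at admissible levels were described by McRae and Yang \cite{MY}.

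Section 2 collects the results that we quote. Section 3 treats the interaction of ideals with translation functors. The main theorem is proved in Section 4 and applied to conformal embeddings in Section 5.

\section{Preliminaries}
\subsection{Ideals of vertex operator superalgebras}
Our conventions follow \cite{LL} and \cite{AALY}. In particular, a vertex operator superalgebra $U=\oplus_{n\in\frac12\Z}U_n$ is graded by the eigenvalues of $L(0)$, each $U_n$ is finite dimensional, and $U_n=0$ for $n\ll0$. For a subspace $I$ of a vertex superalgebra and a weak module $M$, put
$$I\cdot M={\rm span}\{u_nw\mid u\in I,\ w\in M,\ n\in\Z\}.$$

\begin{lemma}\label{ideal}
Let $I$ be a subspace of the even part of a vertex superalgebra $A$, let $\langle I\rangle$ be the ideal it generates, and let $M$ be a weak $A$-module. Then $I\cdot M$ is a submodule and $I\cdot M=\langle I\rangle\cdot M$. In particular, if $A$ is simple and $I\neq0$, then $I\cdot M=M$.
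\end{lemma}
\pf Let $u\in I$, $v\in A$ and $w\in M$. By weak commutativity, $v_pu_qw$ is a linear combination of vectors $u_iv_jw$ (Proposition 4.5.8 of \cite{LL}). So $I\cdot M$ is a submodule. The annihilator of $M/I\cdot M$ is an ideal containing $I$, hence it contains $\langle I\rangle$. \qed

\subsection{Affine vertex operator algebras}\label{affine}
Let $\g$ be a finite dimensional simple Lie algebra, with the invariant form for which long roots have square length $2$. Let $\alpha_1,\dots,\alpha_l$ be its simple roots, $\bar\rho$ its Weyl vector, $h^\vee$ its dual Coxeter number and $\nu$ the number of its positive roots. Let $\widehat\g=\g[t,t^{-1}]\oplus\C K\oplus\C d$ be the affine Kac-Moody algebra with Cartan subalgebra $\widehat\h$, and put $\rho=\bar\rho+h^\vee\Lambda_0$.

We write $\cO$ for the category of $\widehat\g$-modules on which $\widehat\h$ acts semisimply and the standard Borel subalgebra acts locally finitely. Infinite direct sums are allowed. A module is called \emph{$\g$-finite} if it is a sum of finite dimensional $\g$-modules. An object of $\cO$ is $\g$-finite if and only if all its simple subquotients are.

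Let $k\neq-h^\vee$. We denote by $V^k(\g)$ the universal affine vertex operator algebra, by $V_k(\g)$ its simple quotient, and by $L^{\g}(n)$ the Sugawara operators. We regard $V^k(\g)$ as an object of $\cO$ with $d=-L^{\g}(0)$. Its ideals are its $\widehat\g$-submodules. An object of $\cO$ of level $k$ is a weak $V^k(\g)$-module, and the Casimir operator of $\widehat\g$ acts on it by
\begin{equation}\label{casimir}
\Omega=2(k+h^\vee)\big(L^{\g}(0)+d\big)
\end{equation}
(see Section 12.8 of \cite{K}). Both $\Omega$ and $L^{\g}(0)$ act locally finitely. On a finite dimensional simple $\g$-submodule of highest weight $\lambda$ which is killed by $t\g[t]$, the operator $L^{\g}(0)$ acts by
$$c(\lambda)=\frac{(\lambda|\lambda+2\bar\rho)}{2(k+h^\vee)}.$$
The lowest conformal weight of a non-zero proper ideal of $V^k(\g)$ is a positive integer of the form $c(\lambda)$. Hence $V^k(\g)$ is simple unless $k+h^\vee\in\Q_{>0}$.

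\begin{lemma}\label{vacuum}
Let $k+h^\vee\notin\Q_{\leq0}$, and let $M\in\cO$ be $\g$-finite of level $k$. Then the generalized $0$-eigenspace $M_{[0]}$ of $L^{\g}(0)$ is the space of vectors killed by $\g[t]$.
\end{lemma}
\pf Applying homogeneous elements of $t\g[t]$ to a generalized eigenvector, we reach a non-zero one which is killed by $t\g[t]$. So each eigenvalue is $c(\lambda)+n$ with $\lambda$ dominant integral and $n\in\Z_{\geq0}$. By the assumption on $k$, this is never a negative integer. Therefore $t\g[t]$ kills $M_{[0]}$. Since $c(\lambda)=0$ only for $\lambda=0$, so does $\g$. The converse is clear. \qed

\vskip.25cm
Now let $U$ be a vertex operator superalgebra, and let $\varphi\colon V^k(\g)\to U$ be a homomorphism of vertex superalgebras with $\varphi(x(-1)\1)\in U_1$ for $x\in\g$. Then $\g$ and $L^{\g}(0)$ preserve each $U_n$. Let $N$ be the nilpotent part of $L^{\g}(0)$ on $U$, and let $-d$ act as its semisimple part. This makes $U$ a $\g$-finite object of $\cO$, and $\varphi$ a morphism in $\cO$. By (\ref{casimir}),
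\begin{equation}\label{nilpotent}
\Omega=2(k+h^\vee)N\quad\text{on }U.
\end{equation}

\subsection{Blocks and translation functors}\label{blocks}
From here to the end of Section 4, we fix $k$ with $k+h^\vee\in\Q_{>0}$, and we let $q$ be the denominator of $k$.

Let $\Delta(k)$ be the set of real roots $\gamma$ with $(k\Lambda_0|\gamma^\vee)\in\Z$, and let $W$ be the group generated by the corresponding reflections. They do not change if an integer is added to $k$. The group $W$ is an affine Weyl group whose finite part is the Weyl group of $\g$. Let $r^\vee$ be the lacing number of $\g$. The simple roots of $\Delta(k)$ are $\alpha_1,\dots,\alpha_l$ and one further root $\beta_0$ (cf. \cite{KW}). If $(q,r^\vee)=1$, then $\beta_0=q\delta-\theta_0$ with $\theta_0$ the highest root. Otherwise $\beta_0=(q/r^\vee)\delta-\theta_0$ with $\theta_0$ the highest short root. In both cases, a weight $\eta$ with finite part $\bar\eta$ satisfies
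\begin{equation}\label{beta}
(\eta|\beta_0^\vee)=q\,\eta(K)-(\bar\eta|\theta_0^\vee).
\end{equation}

Let $\cX$ be the set of $\eta\in\widehat\h^*$ such that $\eta-k\Lambda_0$ is integral, $\eta(K)>0$, and $\eta$ is dominant for $\Delta(k)$. For $\eta\in\cX$, the stabilizer $W_\eta$ is a finite standard parabolic subgroup of $W$. We call $\eta$ regular if $W_\eta$ is trivial. For $w\in W/W_\eta$, let $L_\eta(w)$ be the simple module of highest weight $w\eta-\rho$. Let $\cO_\eta$ consist of the objects of $\cO$ whose simple subquotients are all of this form.

Let $\eta,\eta'\in\cX$, where $\eta'$ is regular and $m=\eta'(K)-\eta(K)>0$. The integral weight $\eta'-\eta$ has positive level, so it is an extremal weight of an irreducible integrable highest weight module $E$ of level $m$. Tensoring with $E$ and projecting to $\cO_{\eta'}$ gives the translation functor
$$T\colon\cO_\eta\to\cO_{\eta'}.$$
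The next theorem is due to Fiebig \cite{F1}; see also Sections 1 and 2 of \cite{F2}.

\begin{theorem}\label{fiebig1}
(1) The category $\cO_\eta$ is a direct summand of $\cO$, and each $L_\eta(w)$ has a finitely generated projective cover $P_\eta(w)$. Let $\cP_\eta$ be the category of finite direct sums of these. Then $M\mapsto\Hom(-,M)$ identifies $\cO_\eta$ with the category of contravariant linear functors from $\cP_\eta$ to vector spaces.\\
(2) The functor $T$ maps $\cP_\eta$ to $\cP_{\eta'}$, and on these categories it has a two-sided adjoint $T'$.
\end{theorem}

We extend $T'$ to a right exact functor on $\cO_{\eta'}$ which commutes with direct sums. As $T$ is exact and commutes with direct sums, the units and counits extend too. So $T$ and $T'$ are biadjoint on the whole blocks, and both are exact.

By (1), each $M\in\cO_\eta$ has a smallest submodule $\rad M$ with semisimple quotient. It is the sum of the images of the compositions $P'\to P\to M$ in which $P'\to P$ is a non-invertible map of indecomposable projectives. The \emph{Loewy length} of $M$ is the least $r$ with $\rad^rM=0$. A non-zero module of finite Loewy length has a simple submodule.

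\subsection{Soergel bimodules}
Let $R$ be the symmetric algebra of $\widehat\h^*$, with $\widehat\h^*$ in degree $2$. For $\eta\in\cX$, let $R^\eta$ be the subalgebra of $W_\eta$-invariants. Note that $\eta\in R^\eta$. A Bott-Samelson bimodule is a bimodule $R\otimes_{R^{s_1}}\cdots\otimes_{R^{s_n}}R$, where $s_1,\dots,s_n$ are simple reflections of $W$.

Let $\cS_\eta$ be the category of graded $(R,R^\eta)$-bimodules which are summands of finite sums of shifted Bott-Samelson bimodules. Up to shift, its indecomposable objects are the self-dual bimodules $B^\eta_w$, $w\in W/W_\eta$ \cite{W}. For regular $\eta$ we write $B_w$. Let $\overline{\cS}_\eta$ have the same objects as $\cS_\eta$ and morphism spaces $\C\otimes_R\Hom^\bullet(B,B')$, where $\Hom^\bullet$ denotes bimodule maps of all degrees. We need the main results of \cite{F2} in the following form.

\begin{theorem}\label{fiebig2}
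There are equivalences $\overline{\cS}_\eta\to\cP_\eta$, $B\mapsto P(B)$, such that:\\
(1) $P(B^\eta_w)\cong P_\eta(w)$, and $P(R)$ is the Verma module of highest weight $\eta-\rho$;\\
(2) $T$ corresponds to $-\otimes_{R^\eta}R$, and $T'$ to restriction of the right action to $R^\eta$;\\
(3) the endomorphism $\Omega-(\eta|\eta)+(\rho|\rho)$ of $P(B)$ corresponds to right multiplication by $2\eta$.
\end{theorem}

We indicate how this is read off from \cite{F2}. There the deformed projectives over the localization $R_{(0)}$ are embedded fully faithfully into modules over the center $Z_\eta\subset\prod_{w\in W/W_\eta}R_{(0)}$. The functors $T$ and $T'$ become induction and restriction, and morphisms of projectives commute with specialization. The algebra $R^\eta$ maps to $Z_\eta$ by $f\mapsto(wf)_w$, and $Z_{\eta'}=Z_\eta\otimes_{R^\eta}R$. The modules in question are free over $R_{(0)}$ and the elements $w\eta$ are distinct, so $Z_\eta$-linear maps are the same as bimodule maps.

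For (3), let $\tau$ be the deformation parameter. On the Verma module of highest weight $w\eta+\tau-\rho$, the operator $\Omega-(\eta|\eta)+(\rho|\rho)$ acts by $2(w\eta|\tau)+(\tau|\tau)$. The first term is the right action of $2\eta$. The second is a left multiplication, which vanishes after specialization.

Let $D$ be a Soergel $(R,R)$-bimodule and $y\in W$. Let $m_y(D)$ be the quotient of $\Hom^\bullet(B_y,D)$ by the span of the homogeneous maps which are not split injective. This is the graded multiplicity space of $B_y$ in $D$. It is functorial in $D$, and for regular $\eta'$ we have a natural isomorphism
\begin{equation}\label{mult}
\Hom\big(P(D),L_{\eta'}(y)\big)\cong m_y(D)^*.
\end{equation}
The remaining facts come from the geometry of Schubert varieties and from \cite{Lu}.

\begin{theorem}\label{lefschetz}
Let $\eta\in\cX$.\\
(1) $\Hom^i(B^\eta_w,B^\eta_{w'})$ is zero for $i<0$ and has dimension $\delta_{w,w'}$ for $i=0$. Moreover, $B_w^\eta\otimes_{R^\eta}R$ is a shift of $B_{w_+}$, where $w_+$ is the longest element of the coset $w$.\\
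(2) As an $(R^\eta,R)$-bimodule, a Bott-Samelson bimodule is a finite direct sum of shifts of graded bimodules $X$ with the following property. For all $w,y$ and $i\geq0$, the $i$-th power of the map $b\otimes x\mapsto b\eta\otimes x$ induces an isomorphism
$$m_y(B^\eta_w\otimes_{R^\eta}X)^{-i}\longrightarrow m_y(B^\eta_w\otimes_{R^\eta}X)^{i}.$$
(3) If $\eta$ is regular, these $X$ are the bimodules $B_x$, and $m_y(B_w\otimes_RB_x)^i=0$ for $|i|>\nu$.
\end{theorem}

Parts (1) and (2) are the decomposition theorem and the relative hard Lefschetz theorem (6.2.5 and 6.2.10 of \cite{BBD}), expressed through the usual dictionary (cf. \cite{BY}, \cite{W}, \cite{EW}). Let ${\bf G}\supset{\bf P}\supset{\bf B}$ be the Kac-Moody group of $\Delta(k)$, its parabolic subgroup for $W_\eta$ and its Borel subgroup. Then $B_w^\eta$ is the ${\bf B}$-equivariant intersection cohomology of a Schubert variety in ${\bf G}/{\bf P}$. Each $X$ is the ${\bf P}$-equivariant intersection cohomology of a ${\bf P}$-stable Schubert variety in ${\bf G}/{\bf B}$. Their tensor product is the equivariant intersection cohomology of the twisted product of these varieties, which lies in
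$${\bf G}\times^{\bf P}{\bf G}/{\bf B}\cong{\bf G}/{\bf P}\times{\bf G}/{\bf B}.$$
The $m_y$ are the multiplicity spaces in the direct image under the second projection. Up to sign and a $W$-invariant summand, which acts by zero on $m_y$, the element $\eta$ is the Chern class of an ample line bundle on ${\bf G}/{\bf P}$. It is therefore relatively ample for that projection.

In (3), the graded dimensions are the structure constants of the Kazhdan-Lusztig basis. The bound on their degrees is proved in Section 7 of \cite{Lu}.

\section{Ideals of $V^k(\g)$ and translation functors}
The purpose of this section is to describe the submodules $I\cdot M$, for ideals $I$, by translates of simple modules, and to locate the vacuum vectors in such translates.

\subsection{Translation of ideals}\label{choice}
Let $\mu\in\cX$ be the dominant element of $W(k\Lambda_0+\rho)$, so that $V^k(\g)\in\cO_\mu$. This weight may be singular, and we compare its block with a regular block at a higher level.

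For each simple reflection $s$, choose $\mu_s\in\cX$ with stabilizer $\{1,s\}$. For the reflection in $\alpha_i$, take a weight of large level whose finite part is $\bar\rho$ minus the $i$-th fundamental weight. For the reflection in $\beta_0$, by (\ref{beta}) we need a regular dominant integral $\bar\mu_s$ with $(\bar\mu_s|\theta_0^\vee)=q\mu_s(K)$. This exists at all large levels, because the coefficients of $\theta_0^\vee$ in the simple coroots are positive integers with greatest common divisor $1$.

Now fix $k'\in k+\Z$ so large that
$$\mu'=k'\Lambda_0+\rho$$
is a regular element of $\cX$ and $\mu'(K)$ exceeds $\mu(K)$ and all $\mu_s(K)$. For $\eta=\mu$ or $\eta=\mu_s$, we have biadjoint functors $T_\eta\colon\cO_\eta\to\cO_{\mu'}$ and $T'_\eta\colon\cO_{\mu'}\to\cO_\eta$. By a \emph{wall-crossing functor} $\Theta$ we mean a finite composition of the functors $T_{\mu_s}T'_{\mu_s}$. The composition $\Theta^*$ in the reverse order is biadjoint to $\Theta$. Under Theorem \ref{fiebig2}, wall-crossing functors correspond to tensoring on the right with Bott-Samelson bimodules.

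\begin{lemma}\label{finite}
The functors $T_\eta$ and $T'_\eta$ preserve $\g$-finite modules. Each $M\in\cO_\eta$ is a direct summand of $T'_\eta T_\eta M$.
\end{lemma}
\pf The first claim is clear for $T_\eta$. By Theorems \ref{fiebig2} and \ref{lefschetz}(1), we have $T_\eta P_\eta(w)\cong P_{\mu'}(w_+)$. So if $L_\eta(w)$ is a subquotient of $T'_\eta M$, then $L_{\mu'}(w_+)$ is a subquotient of $M$. If $M$ is $\g$-finite, this implies that $w_+^{-1}\alpha_i$ is positive for $1\leq i\leq l$. The element $w_+$ makes all positive roots of $W_\eta$ negative, so $w_+^{-1}\alpha_i$ is not one of them. Hence $(w\eta|\alpha_i^\vee)>0$ for all $i$, and $L_\eta(w)$ is $\g$-finite.

Finally, $R$ is a free $R^\eta$-module. Thus $T'_\eta T_\eta$ is a direct sum of copies of the identity functor. \qed

\vskip.25cm
Let $m$ be a positive integer and $\ell=k'-m\neq-h^\vee$. Consider the diagonal homomorphism
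$$V^{k'}(\g)\to V^{\ell}(\g)\otimes V_m(\g).$$
Since $V_m(\g)$ is irreducible and has only scalar endomorphisms, every ideal of the target is the tensor product of an ideal of $V^\ell(\g)$ with $V_m(\g)$. For an ideal $I$ of $V^{k'}(\g)$, we write $I^{(\ell)}\otimes V_m(\g)$ for the ideal generated by the image of $I$.

\begin{lemma}\label{commute}
Let $I$ be an ideal of $V^{k'}(\g)$, let $\eta$ be $\mu$ or $\mu_s$, and put $\ell=\eta(K)-h^\vee$. For $Q\in\cO_\eta$, $M\in\cO_{\mu'}$ and every wall-crossing functor $\Theta$, we have the following equalities of submodules:
$$I\cdot T_\eta Q=T_\eta(I^{(\ell)}\cdot Q),\qquad I^{(\ell)}\cdot T'_\eta M=T'_\eta(I\cdot M),\qquad I\cdot\Theta M=\Theta(I\cdot M).$$
\end{lemma}
\pf We drop the index $\eta$. Let $E$ be the integrable module which defines $T$. Then $Q\otimes E$ is a module for $V^\ell(\g)\otimes V_m(\g)$. The image of $I$ and the subspace $I^{(\ell)}\otimes\1$ generate the same ideal. By Lemma \ref{ideal},
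$$I\cdot(Q\otimes E)=(I^{(\ell)}\cdot Q)\otimes E.$$
Projecting to $\cO_{\mu'}$ gives the first equality.

Suppose for the moment that $I\cdot M=0$. The counit $TT'M\to M$ then kills $I\cdot TT'M=T(I^{(\ell)}\cdot T'M)$. By adjunction, the inclusion $I^{(\ell)}\cdot T'M\to T'M$ is zero. For general $M$, we apply this to $M/I\cdot M$ and obtain $I^{(\ell)}\cdot T'M\subset T'(I\cdot M)$.

Conversely, put $Q=T'M/I^{(\ell)}\cdot T'M$. Under the other adjunction, the projection $T'M\to Q$ corresponds to a map $M\to TQ$. This map kills $I\cdot M$, because $I\cdot TQ=0$ by the first equality. Hence the projection kills $T'(I\cdot M)$. This proves the second equality, and the third follows from the first two. \qed

\begin{proposition}\label{generation}
Let $M\in\cO_{\mu'}$ be $\g$-finite.\\
(1) $M$ is the sum of the images of the maps $\Theta V^{k'}(\g)\to M$, where $\Theta$ runs over the wall-crossing functors.\\
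(2) If $J\subset I$ are ideals of $V^{k'}(\g)$ and $J\cdot M=0$, then $I\cdot M$ is a quotient of a direct sum of modules $\Theta(I/J)$.
\end{proposition}
\pf Let $P=P(R)$ be the Verma module of highest weight $k'\Lambda_0$. By Theorem \ref{fiebig2}, each indecomposable projective of $\cO_{\mu'}$ is a summand of some $\Theta P$. So $M$ is the sum of the images of the maps $\Theta P\to M$. The module $\Theta^*M$ is $\g$-finite by Lemma \ref{finite}, so each map $P\to\Theta^*M$ factors through $V^{k'}(\g)$. By adjunction, each map $\Theta P\to M$ factors through $\Theta V^{k'}(\g)$. This gives (1).

By (1) and Lemma \ref{commute}, $I\cdot M$ is the sum of the images of the submodules $I\cdot\Theta V^{k'}(\g)=\Theta I$. The submodules $\Theta J=J\cdot\Theta V^{k'}(\g)$ are mapped to $J\cdot M=0$. Since $\Theta$ is exact, (2) follows. \qed

\subsection{Vacuum vectors in translates of simple modules}
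Let $(\ell,\eta)$ be $(k,\mu)$ or $(k',\mu')$. Then $V^\ell(\g)\in\cO_\eta$ and $(\eta|\eta)=(\rho|\rho)$, so $\Omega$ is locally nilpotent on the objects of $\cO_\eta$. By (\ref{casimir}) and Lemma \ref{vacuum}, for $\g$-finite $M\in\cO_\eta$ we have
\begin{equation}\label{projective}
\Hom\big(V^\ell(\g),M\big)=M_{[0]}.
\end{equation}
The right side is exact in $M$. Thus $V^\ell(\g)$ is the projective cover of $V_\ell(\g)$ among the $\g$-finite objects of $\cO_\eta$. Write $V_\ell(\g)=L_\eta(v)$. Then $V^\ell(\g)$ is the largest $\g$-finite quotient of $P_\eta(v)$.

\begin{proposition}\label{key}
Let $L\in\cO_{\mu'}$ be simple and $\g$-finite, and let $\Theta$ be a wall-crossing functor.\\
(1) Put $Y=T'_\mu\Theta L$. Every map $f\colon V^k(\g)\to Y$ satisfies $f(\rad^rV^k(\g))\subset\Omega^rY$ for all $r\geq1$.\\
(2) Every map $f\colon V^{k'}(\g)\to\Theta L$ vanishes on $\rad^{\nu+1}V^{k'}(\g)$.
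\end{proposition}
\pf We treat the two cases together. Let $(\ell,\eta,Y)$ be $(k,\mu,T'_\mu\Theta L)$ or $(k',\mu',\Theta L)$, and write $L=L_{\mu'}(y)$. By adjunction, Theorem \ref{fiebig2}(2) and (\ref{mult}), there is a Bott-Samelson bimodule $D$ such that
$$\Hom(P(B),Y)\cong m_y(B\otimes_{R^\eta}D)^*,$$
naturally in $B\in\overline\cS_\eta$. Decompose $D$ as in Theorem \ref{lefschetz}(2). By Theorem \ref{fiebig1}(1), this decomposes $Y$ into a finite direct sum. It suffices to prove the assertions for each summand. So we may assume that $Y$ is a $\g$-finite module with
$$Y_w:=\Hom(P_\eta(w),Y)=m_y(B^\eta_w\otimes_{R^\eta}X)^*,$$
where $X$ is as in Theorem \ref{lefschetz}(2).

We give $Y_w$ the dual grading, so that a bimodule map of degree $j$ raises degrees by $j$. By Theorem \ref{lefschetz}(1), the subspaces $Y_w^{\geq i}$ define a submodule $Y^{\geq i}$ of $Y$, and $Y^{\geq i}/Y^{\geq i+1}$ is semisimple. The operator $\Omega$ commutes with all morphisms, so its actions on $Y_w$ through $Y$ and through $P_\eta(w)$ agree. By Theorems \ref{fiebig2}(3) and \ref{lefschetz}(2), the maps
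\begin{equation}\label{hl}
\Omega^i\colon Y_w^{-i}\to Y_w^{i}\qquad(i\geq0)
\end{equation}
are bijective.

Take $w=v$. Since $Y$ is $\g$-finite, each map $P_\eta(v)\to Y$ factors through $V^\ell(\g)$, on which $\Omega$ is zero. So $\Omega$ acts on $Y_v$ by zero, and (\ref{hl}) shows that $Y_v$ is concentrated in degree $0$. The image of $f$ therefore lies in $Y^{\geq0}$, and
$$f\big(\rad^rV^\ell(\g)\big)\subset Y^{\geq r}.$$
By (\ref{hl}), we have $Y_w^{\geq r}\subset\Omega^rY_w$ for all $w$. Hence $Y^{\geq r}\subset\Omega^rY$, which proves (1). In the second case, $Y^{\geq\nu+1}=0$ by Theorem \ref{lefschetz}(3), which proves (2). \qed

\subsection{Loewy length of $V^{k'}(\g)$}
We shall need a simple submodule in an arbitrary non-zero quotient of $V^{k'}(\g)$. Highest weight modules of positive level can have infinite length, so this requires an argument.

\begin{lemma}\label{faithful}
Let $I$ be an ideal of $V^{k'}(\g)$ such that $I\cdot L=0$ for all simple $\g$-finite $L\in\cO_{\mu'}$. Then $I=0$.
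\end{lemma}
\pf Let $u\in I$ have conformal weight $n$. For a $\g$-module $F$, let $\widehat F=U(t^{-1}\g[t^{-1}])\otimes F$ be the induced module of level $k'$. Taking $F=U(\g)$, we find an element $x\in U(t^{-1}\g[t^{-1}])\otimes U(\g)$ such that $u_{-1}a=xa$ for every $F$ and every $a\in F$.

Let $F_\lambda$ be the finite dimensional simple $\g$-module of highest weight $\lambda$. The group $W$ contains the translations by $qQ^\vee$, where $Q^\vee$ is the coroot lattice of $\g$. So for dominant $\lambda\in q(k'+h^\vee)Q^\vee$, the simple quotient of $\widehat{F_\lambda}$, with $d=-L^{\g}(0)$, lies in $\cO_{\mu'}$. These weights $\lambda$ are Zariski dense.

Suppose that the maximal submodule of $\widehat{F_\lambda}$ begins in degree $j$ with $1\leq j\leq n$. Then $c(\lambda+\xi)-c(\lambda)=j$, where $\xi$ is a sum of at most $n$ roots and $c$ is taken at level $k'$. This forces $\xi\neq0$ and confines $\lambda$ to finitely many affine hyperplanes.

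After removing these hyperplanes, we still have a Zariski dense set of weights $\lambda$. For them, $u_{-1}F_\lambda$ vanishes in the simple quotient and hence in $\widehat{F_\lambda}$. The annihilators in $U(\g)$ of a Zariski dense family of modules $F_\lambda$ have zero intersection. Thus $x=0$. Taking $F$ trivial, we get $u=u_{-1}\1=0$. \qed

\begin{proposition}\label{loewy}
$V^{k'}(\g)$ has Loewy length at most $\nu+1$.
\end{proposition}
\pf Put $I=\rad^{\nu+1}V^{k'}(\g)$, and let $L\in\cO_{\mu'}$ be simple and $\g$-finite. By Proposition \ref{key}(2), each map $V^{k'}(\g)\to\Theta^*L$ kills $I$. By adjunction, each map $\Theta V^{k'}(\g)\to L$ kills $\Theta I=I\cdot\Theta V^{k'}(\g)$. Proposition \ref{generation}(1) now gives $I\cdot L=0$. Hence $I=0$ by Lemma \ref{faithful}. \qed

\section{Affine subalgebras of simple vertex operator superalgebras}
We now combine the results of Section 3 with the simplicity of the ambient algebra.

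\begin{theorem}\label{main}
Let $\g$ be a finite dimensional simple Lie algebra and $k+h^\vee\in\Q_{>0}$. Let $U$ be a simple vertex operator superalgebra, and let $\varphi\colon V^k(\g)\to U$ be a homomorphism of vertex superalgebras with $\varphi(x(-1)\1)\in U_1$ for all $x\in\g$. Let $N$ be the nilpotent part of $L^{\g}(0)$ on $U$. Then
$$\varphi\big(\rad^rV^k(\g)\big)\subset N^rU\qquad\text{for all }r\geq1.$$
In particular, if $N^r=0$, then the image of $\varphi$ has Loewy length at most $r$. If $L^{\g}(0)$ acts semisimply on $U$, then the image of $\varphi$ is $V_k(\g)$.
\end{theorem}
\pf We regard $U$ as an object of $\cO$ as in Subsection \ref{affine}, and keep the notation of Subsection \ref{choice}. Let $U'$ be the direct summand of $U$ in $\cO_\mu$. It contains the image of $\varphi$.

Put $m=k'-k$, and let $J$ be the kernel of the composition
$$V^{k'}(\g)\to V^k(\g)\otimes V_m(\g)\to U\otimes V_m(\g).$$
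An ideal $I$ of $V^{k'}(\g)$ is contained in $J$ if and only if $\varphi(I^{(k)})=0$. In particular, $J^{(k)}\cdot U'=0$.

The module $V^{k'}(\g)/J$ is non-zero. By Proposition \ref{loewy}, it has a simple submodule $L=I/J$. Since $I\not\subset J$, we have $\varphi(I^{(k)})\neq0$. As $U$ is simple, Lemma \ref{ideal} gives $I^{(k)}\cdot U=U$, and therefore $I^{(k)}\cdot U'=U'$. By Lemma \ref{commute},
$$J\cdot T_\mu U'=0,\qquad I\cdot T_\mu U'=T_\mu U'.$$
Proposition \ref{generation}(2) shows that $T_\mu U'$ is a quotient of a direct sum of modules $\Theta L$. We apply $T'_\mu$ and use Lemma \ref{finite}. This gives a surjection of $\g$-finite modules
$$\pi\colon Y=\bigoplus_{a}T'_\mu\Theta_aL\longrightarrow U',$$
where the $\Theta_a$ are wall-crossing functors.

By (\ref{projective}), there is a map $f\colon V^k(\g)\to Y$ with $\pi f=\varphi$. Since $V^k(\g)$ is cyclic, $f$ has finitely many non-zero components. Applying Proposition \ref{key}(1) to each of them, we get $f(\rad^rV^k(\g))\subset\Omega^rY$. Hence, by (\ref{nilpotent}),
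$$\varphi\big(\rad^rV^k(\g)\big)\subset\Omega^rU'\subset N^rU.$$
The remaining assertions follow, because $\rad V^k(\g)$ is the maximal ideal of $V^k(\g)$. \qed

\section{Simplicity for conformal embeddings}
In this section the levels are arbitrary non-critical complex numbers. We deduce the solution of the simplicity problem from Theorem \ref{main}, and then turn to its consequences.

\subsection{The simplicity theorem}
Let $\g_1,\dots,\g_s$ be finite dimensional simple Lie algebras with dual Coxeter numbers $h_i^\vee$, and let $k_i\neq-h_i^\vee$. Let $\z$ be a finite dimensional space, possibly zero, with a non-degenerate symmetric bilinear form. We write $M_{\z}(1,0)$ for its Heisenberg vertex operator algebra with the standard conformal vector, and $L^{\z}(n)$ for the corresponding Virasoro operators.

\begin{definition}\label{defconf}
A \emph{conformal embedding} into a vertex operator superalgebra $U$ is the inclusion of the image $\widetilde V$ of a homomorphism
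$$M_{\z}(1,0)\otimes V^{k_1}(\g_1)\otimes\cdots\otimes V^{k_s}(\g_s)\to U$$
which preserves conformal vectors, and for which the operators $h(0)$, $h\in\z$, act semisimply on $U$.
\end{definition}

In a conformal embedding, the sum $L^{\z}(0)+\sum_iL^{\g_i}(0)$ is semisimple. The individual terms are not known in advance to be semisimple, so we pass to a commutant on which only one term survives.

\begin{theorem}\label{conformal}
Let $\widetilde V\subset U$ be a conformal embedding into a simple vertex operator superalgebra.\\
(1) Fix $i$, and suppose that $k_j+h_j^\vee\notin\Q_{\leq0}$ for all $j\neq i$. Then the image of $V^{k_i}(\g_i)$ in $U$ is $V_{k_i}(\g_i)$.\\
(2) Suppose that $s=1$, or that $k_j+h_j^\vee\notin\Q_{\leq0}$ for all $j$. Then $\widetilde V$ is simple, that is,
$$\widetilde V\cong M_{\z}(1,0)\otimes V_{k_1}(\g_1)\otimes\cdots\otimes V_{k_s}(\g_s).$$
\end{theorem}
\pf (1) We may assume that $k_i+h_i^\vee\in\Q_{>0}$, since otherwise $V^{k_i}(\g_i)$ is simple. Let $C\subset U$ be the commutant of $M_{\z}(1,0)$ and of the factors $V^{k_j}(\g_j)$ with $j\neq i$. It contains the image of $V^{k_i}(\g_i)$. Since the embedding is conformal, $C$ is a vertex operator superalgebra whose conformal vector is the Sugawara vector of $\g_i$. In particular, $L^{\g_i}(0)=L(0)$ on $C$, and this operator is semisimple.

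We claim that $C$ is simple. The operators $h(0)$ for $h\in\z$, $L^{\z}(0)$, and $L^{\g_j}(0)$ for $j\neq i$ commute with each other and preserve each $U_n$. Their joint generalized $0$-eigenspace is $C$. For the factors $\g_j$ this is Lemma \ref{vacuum}. For $\z$, the eigenvalues of $L^{\z}(0)$ on the joint kernel of the $h(0)$ are non-negative integers, so a generalized eigenvector of eigenvalue $0$ in this kernel is killed by all $h(n)$ with $n>0$.

Let $p\colon U\to C$ be the projection along the other joint generalized eigenspaces. The modes of elements of $C$ commute with the above operators, hence with $p$.

Let $I$ be a non-zero ideal of $C$. The proof of Lemma \ref{ideal} applies, with the usual signs, to the $\Z_2$-graded subspace $I$ of $U$. It gives $I\cdot U=U$. Therefore
$$C=p(I\cdot U)=I\cdot p(U)\subset I,$$
and the claim follows. Applying Theorem \ref{main} to $C$ proves (1).

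(2) By (1), the homomorphism in Definition \ref{defconf} factors through the tensor product of $M_{\z}(1,0)$ and the $V_{k_i}(\g_i)$. This tensor product is simple, so it is isomorphic to $\widetilde V$. \qed

\begin{remark}\label{sharp}
The assumption on the levels cannot be dropped. Let $U$ be the Weyl vertex algebra generated by $U_{1/2}=\C^8\otimes\C^2$. It is simple. The quadratic currents give a homomorphism $V^{-2}(so(8))\otimes V^{-4}(sl(2))\to U$, which is conformal (cf. \cite{AKMPP3}, \cite{AKMPP4}). The shifted levels are $4$ and $-2$. The space $U_{1/2}$ contains a highest weight vector for $\widehat{so}(8)$ which generates the vector representation of $so(8)$. On the other hand, $V_{-2}(so(8))$ is its own only irreducible ordinary module \cite{AM}. So the image of $V^{-2}(so(8))$ is not simple. By Theorem \ref{main}, the Sugawara operator of $so(8)$ is not semisimple on $U$.
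\end{remark}

\subsection{Complete reducibility}
Once $\widetilde V$ is known to be simple, semisimplicity theorems for the algebras $V_{k_i}(\g_i)$ apply to $U$.

\begin{corollary}\label{admissible}
Let $\widetilde V\subset U$ be a conformal embedding with $U$ simple and all $k_i$ admissible. Then $U$ is a direct sum of irreducible $\widetilde V$-modules, and each joint eigenspace of the operators $h(0)$, $h\in\z$, is a finite direct sum. In particular, if $\z=0$, then $U$ is a finite extension of $V_{k_1}(\g_1)\otimes\cdots\otimes V_{k_s}(\g_s)$.
\end{corollary}
\pf Admissible levels satisfy $k_i+h_i^\vee\in\Q_{>0}$. So $U$ is a module for each $V_{k_i}(\g_i)$ by Theorem \ref{conformal}. By the main theorem of \cite{A}, the $V_{k_i}(\g_i)$-modules in $\cO$ are completely reducible, and there are finitely many irreducible ones up to a shift of $d$. Also, $U$ is a direct sum of Fock modules for $M_{\z}(1,0)$, because the $h(0)$ are semisimple and the grading is bounded below.

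We decompose $U$ under one tensor factor at a time, each time passing to the multiplicity spaces. This writes $U$ as a direct sum of tensor products of irreducible modules. If the eigenvalues of the $h(0)$ are fixed, only finitely many such products can occur. Each has a fixed lowest conformal weight, so its multiplicity is finite. \qed

\vskip.25cm
For $s=1$, the same argument gives complete reducibility at any level where the Kazhdan-Lusztig category of $V_{k_1}(\g_1)$ is semisimple, for instance for $V_{-2}(G_2)$ by \cite{AALY}.

\subsection{Affine $W$-algebras at conformal levels}
Let $\mathfrak{s}$ be a simple Lie algebra or a basic classical Lie superalgebra, $f$ an even nilpotent element, and $k$ a non-critical level. Let $W_k(\mathfrak{s},f)$ be the simple affine $W$-algebra for the Dynkin grading. Suppose that the centralizer of an $sl(2)$-triple containing $f$ is a Lie algebra $\mathfrak{s}^\natural=\z\oplus\g_1\oplus\cdots\oplus\g_s$. Suppose also that the induced form on $\z$ is non-degenerate and that the induced levels $k_i^\natural$ are non-critical. The level $k$ is called conformal if the subalgebra generated by $\mathfrak{s}^\natural$ is conformally embedded. The zero modes of $\z$ are semisimple, since $\z$ lies in a Cartan subalgebra of $\mathfrak{s}$. Theorem \ref{conformal} therefore gives the following.

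\begin{corollary}\label{walg}
Let $k$ be a conformal level. If $s=1$, or if $k_i^\natural+h_i^\vee\notin\Q_{\leq0}$ for all $i$, then $\mathfrak{s}^\natural$ generates a simple subalgebra of $W_k(\mathfrak{s},f)$.
\end{corollary}

As an example, let $\mathfrak{s}=sl(m+n)$ with $m,n\geq2$, and let $f_{m,n}$ have Jordan type $(m,1^n)$. Then $\mathfrak{s}^\natural=gl(n)$, and $sl(n)$ has level $k^\natural=k+m-1$. The levels in Table \ref{tab1} are conformal by \cite{AMP}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|}
\hline
$k+m+n$ & $k^\natural+n$\\
\hline
$\frac{m+n}{m+1}$ & $\frac{n-1}{m+1}$\\
\hline
$\frac{m+n+1}{m}$ & $\frac{n+1}{m}$\\
\hline
\end{tabular}
\caption{}
\label{tab1}
\end{table}

In the first row, $k^\natural$ is never admissible. These embeddings are analysed in \cite{AMP} by fusion rules, under arithmetic conditions on $m$ and $n$. For simplicity of the subalgebra, no such condition is needed.

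\begin{corollary}\label{hook}
For all $m,n\geq2$ and both levels $k$ in Table \ref{tab1}, the subalgebra of $W_k(sl(m+n),f_{m,n})$ generated by $gl(n)$ is isomorphic to $M_{\z}(1,0)\otimes V_{k+m-1}(sl(n))$.
\end{corollary}

\begin{thebibliography}{AKMPP4}

\bibitem[AALY]{AALY} D. Adamovi\'c, C. Ai, X. Lin and J. Yang, Semisimplicity of module categories of certain affine vertex operator superalgebras, arXiv preprint, 2024.

\bibitem[AKMPP1]{AKMPP1} D. Adamovi\'c, V. G. Kac, P. M\"oseneder Frajria, P. Papi and O. Per\v{s}e, Finite vs. infinite decompositions in conformal embeddings, \emph{Comm. Math. Phys.} {\bf 348} (2016).

\bibitem[AKMPP2]{AKMPP2} D. Adamovi\'c, V. G. Kac, P. M\"oseneder Frajria, P. Papi and O. Per\v{s}e, Conformal embeddings of affine vertex algebras in minimal $W$-algebras II: decompositions, \emph{Jpn. J. Math.} {\bf 12} (2017).

\bibitem[AKMPP3]{AKMPP3} D. Adamovi\'c, V. G. Kac, P. M\"oseneder Frajria, P. Papi and O. Per\v{s}e, On the classification of non-equal rank affine conformal embeddings and applications, \emph{Selecta Math.} {\bf 24} (2018).

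\bibitem[AKMPP4]{AKMPP4} D. Adamovi\'c, V. G. Kac, P. M\"oseneder Frajria, P. Papi and O. Per\v{s}e, Kostant pairs of Lie type and conformal embeddings, in \emph{Affine, Vertex and $W$-algebras}, Springer INdAM Series {\bf 37}, 2019.

\bibitem[AMP]{AMP} D. Adamovi\'c, P. M\"oseneder Frajria and P. Papi, New approaches for studying conformal embeddings and collapsing levels for $W$-algebras, \emph{Int. Math. Res. Not.} (2023).

\bibitem[AP]{AP} D. Adamovi\'c and O. Per\v{s}e, Some general results on conformal embeddings of affine vertex operator algebras, \emph{Algebr. Represent. Theory} {\bf 16} (2013).

\bibitem[A]{A} T. Arakawa, Rationality of admissible affine vertex algebras in the category $\mathcal O$, \emph{Duke Math. J.} {\bf 165} (2016).

\bibitem[AEM]{AEM} T. Arakawa, J. van Ekeren and A. Moreau, Singularities of nilpotent Slodowy slices and collapsing levels of $W$-algebras, \emph{Forum Math. Sigma} {\bf 12} (2024).

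\bibitem[AM]{AM} T. Arakawa and A. Moreau, Joseph ideals and lisse minimal $W$-algebras, \emph{J. Inst. Math. Jussieu} {\bf 17} (2018).

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein and P. Deligne, Faisceaux pervers, \emph{Ast\'erisque} {\bf 100} (1982).

\bibitem[BY]{BY} R. Bezrukavnikov and Z. Yun, On Koszul duality for Kac-Moody groups, \emph{Represent. Theory} {\bf 17} (2013).

\bibitem[DM]{DM} C. Dong and G. Mason, Integrability of $C_2$-cofinite vertex operator algebras, \emph{Int. Math. Res. Not.} (2006).

\bibitem[EW]{EW} B. Elias and G. Williamson, Relative hard Lefschetz for Soergel bimodules, \emph{J. Eur. Math. Soc.} {\bf 23} (2021).

\bibitem[F1]{F1} P. Fiebig, Centers and translation functors for the category $\mathcal O$ over Kac-Moody algebras, \emph{Math. Z.} {\bf 243} (2003).

\bibitem[F2]{F2} P. Fiebig, The combinatorics of category $\mathcal O$ over symmetrizable Kac-Moody algebras, \emph{Transform. Groups} {\bf 11} (2006); arXiv:math/0305378.

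\bibitem[FM]{FM} I. Frenkel and F. Malikov, Annihilating ideals and tilting functors, \emph{Funct. Anal. Appl.} {\bf 33} (1999).

\bibitem[G]{G} V. Gurarie, $c$-theorem for disordered systems, \emph{Nuclear Phys. B} {\bf 546} (1999).

\bibitem[K]{K} V. G. Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem[KW]{KW} V. G. Kac and M. Wakimoto, On rationality of $W$-algebras, \emph{Transform. Groups} {\bf 13} (2008).

\bibitem[LL]{LL} J. Lepowsky and H. Li, \emph{Introduction to vertex operator algebras and their representations}, Progress in Mathematics {\bf 227}, Birkh\"auser, 2004.

\bibitem[Lu]{Lu} G. Lusztig, Cells in affine Weyl groups, in \emph{Algebraic groups and related topics}, Adv. Stud. Pure Math. {\bf 6}, 1985.

\bibitem[MMMTZ]{MMMTZ} M. Mackaay, V. Mazorchuk, V. Miemietz, D. Tubbenhauer and X. Zhang, Simple transitive $2$-representations of Soergel bimodules for finite Coxeter types, \emph{Proc. London Math. Soc.} {\bf 126} (2023).

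\bibitem[MY]{MY} R. McRae and J. Yang, The non-semisimple Kazhdan-Lusztig category for affine $\mathfrak{sl}_2$ at admissible levels, arXiv:2312.01088.

\bibitem[W]{W} G. Williamson, Singular Soergel bimodules, \emph{Int. Math. Res. Not.} (2011).

\end{thebibliography}
\end{document}
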